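# A short proof of Kaplan's theorems on the Magidor iteration, without GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan proved, assuming GCH up to $\kappa$, that the Magidor iteration of Prikry forcings below a measurable cardinal $\kappa$ has two properties. The normal measures on $\kappa$ in the extension correspond bijectively to those of the ground model, and their ultrapower embeddings restrict to iterated ultrapowers of the ground model by normal measures. We give a short proof of both statements, with no assumption on cardinal arithmetic. The only property of the iteration that we quote for this is the Prikry property.

## 1. Introduction

Let $\kappa$ be measurable and let $\Delta\subseteq\kappa$ be any set of measurable cardinals. Let $P=P_\kappa$ be the Magidor (full support) iteration which, at each $\beta\in\Delta$, performs Prikry forcing with a normal measure $W_\beta$ on $\beta$. The $P_\beta$-names $\dot W_\beta$ for these measures are arbitrary. Let $G\subseteq P$ be generic over $V$.

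Ben-Neria [3] associated a measure $U^\times\in V[G]$ with each normal measure $U\in V$ on $\kappa$. We recall the definition in Section 5.

**Theorem A.** *The map $U\mapsto U^\times$ is a bijection from the normal measures on $\kappa$ in $V$ onto the normal measures on $\kappa$ in $V[G]$.*

**Theorem B.** *Let $W$ be a normal measure on $\kappa$ in $V[G]$, with ultrapower embedding $j\colon V[G]\to M[H]$, where $H=j(G)$. Then $j\restriction V\colon V\to M$ is an iterated ultrapower of $V$ by normal measures.*

The iteration is linear, takes direct limits at limit stages, and uses at each step a measure belonging to the current model. Theorem 6 describes it explicitly.

### Previous results

The forcing is due to Magidor [11]. Ben-Neria [3] proved Theorem A when $V$ is the core model below $0^{\P}$. If there is no inner model with a Woodin cardinal and $V$ is the core model, then $j\restriction V$ is an iteration by extenders, by Schindler [12]. Gitik and Kaplan [9] treated the nonstationary support iteration.

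Kaplan [10] proved Theorems A and B assuming $\mathrm{GCH}_{\le\kappa}$, where $\kappa$ is a limit of measurables and $\Delta$ consists of all the measurables below it. His is the only proof of the general case that I know. Recent applications [1] use the classification in its GCH form.

Benhamou and Goldberg [2] treat the case where $\Delta$ contains none of its limit points. There the forcing is a product, and they use a genericity theorem of Fuchs [5]. Ben-Neria [4] gives a genericity criterion for the Magidor iteration. We use neither genericity result.

### What is new

The main contribution is the proof. It also removes GCH.

The proof in [10] (arXiv version) constructs the iteration by a simultaneous transfinite induction on five properties. It uses a fusion lemma, a bounding lemma for names, results on fresh sets from [8], Mitchell-increasing systems of measures and their products, and a multivariable fusion theorem. We replace this machinery with the three short lemmas of Section 3.

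We then write down a well-order of $j(\kappa)$ and adjoin the ordinals to $j[V]$ one at a time in that order. Each step either adds nothing or is an ultrapower by a normal measure. This is checked for each step separately, without an inductive hypothesis.

The function $d$, the conditions $p^{-\xi}$ and the measures $U^*,U^\times$ below come from [3]. Taking the largest element of a fibre of $d$, and traversing each fibre downwards, follow [10]. Factoring through elementary hulls is standard; compare [2, 6].

## 2. The forcing

We write $q\le p$ when $q$ is stronger than $p$. The restriction of $G$ to $P_\delta$ is $G_\delta$. For an ultrafilter $D$, put $f_*D=\{Y:f^{-1}[Y]\in D\}$.

A *stem* is a finite set $s$ of pairs $(\gamma,\beta)$ with $\gamma<\beta\in\Delta$. Put $s_\beta=\{\gamma:(\gamma,\beta)\in s\}$. The stem is *below* $\delta$ if $s\subseteq\delta\times\delta$.

A *system* for $P_\delta$ is a sequence $A=\langle\dot A_\beta:\beta\in\Delta\cap\delta\rangle\in V$, where $\dot A_\beta$ is a nice $P_\beta$-name forced to belong to $\dot W_\beta$. We write $A_\beta$ for its interpretation, and we intersect systems coordinatewise.

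A condition of $P_\delta$ is a pair $p=(s,A)$ consisting of a stem below $\delta$ and a system. Its coordinate $p(\beta)$ is the Prikry condition whose finite part is $s_\beta$ and whose large set is the part of $\dot A_\beta$ above $s_\beta$. We have $q\le p$ if $q\restriction\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta$. Note that $|P_\delta|<\kappa$ for $\delta<\kappa$.

This is Magidor's presentation. In [10] the finitely many nonempty finite parts may be names. Our conditions are dense in that presentation, up to equivalence: decide the finite part at the largest such coordinate, and use induction on the length.

Let $C$ be the union of the stems of the conditions in $G$. Then $C_\beta=\{\gamma:(\gamma,\beta)\in C\}$ is the Prikry sequence of $\beta$. We use four basic facts.

**(F1)** *Conditions with the same stem are compatible*, since we can intersect their systems. Consequently:

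- $P$ is $\kappa^+$-c.c.
- A subset of $P_\delta$ that contains a condition with each stem below $\delta$ is predense.
- If a condition of $P_\delta$ with stem $s$ forces $\dot x=\check x$, then $x$ is definable in $V$ from $P_\delta$, $\dot x$ and $s$.

**(F2)** *For every stem $s$ and every sentence of the forcing language, some condition with stem $s$ decides the sentence.* This follows from the Prikry property [11; 7, §6].

**(F3)** *$(s,A)\in G_\delta$ if and only if, for every $\beta\in\Delta\cap\delta$, the set $s_\beta$ is an initial segment of $C_\beta$ and $C_\beta\setminus s_\beta\subseteq A_\beta$.*

The forward direction is clear. For the converse, take $(t,B)\in G_\delta$ with $t\supseteq s$ that forces the right side. Then $(t,B)\restriction\beta$ forces $t_\beta\setminus s_\beta\subseteq\dot A_\beta$ for each $\beta$, so $(t,A\cap B)\le(s,A)$. The same applies to every extension of $(t,B)$, so $(t,B)$ forces $(s,A)$ into the generic filter.

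**(F4)** *For every system $A$ for $P$, all but finitely many $(\gamma,\beta)\in C$ satisfy $\gamma\in A_\beta$.*

Indeed, the conditions $(t,A\cap B)$ are dense, and each forces that all exceptions lie in $t$.

In particular, for each $\xi$ only finitely many $(\gamma,\beta)\in C$ satisfy $\gamma\le\xi<\beta$. Define $d\colon\kappa\to\kappa$ by
$$d(\alpha)=\begin{cases}\min C_\alpha&\text{if }\alpha\in\Delta,\\ \alpha&\text{otherwise.}\end{cases}$$
Then $d(\alpha)\le\alpha$, the map $d$ is finite-to-one, and $d(\alpha)$ tends to $\kappa$ with $\alpha$. For $\lambda\in\Delta\cup\{\kappa\}$, define in $V[G_\lambda]$
$$h_\lambda(\xi)=\max\{\alpha<\lambda:d(\alpha)=\xi\}\qquad(\xi\in d[\lambda]),$$
$$K_\lambda=\{\gamma<\lambda:\text{for all }\alpha<\lambda,\ d(\alpha)<\gamma\text{ implies }\alpha<\gamma\}.$$
Write $h=h_\kappa$.

Every normal measure on $\lambda$ in $V[G_\lambda]$ contains $K_\lambda$, which is the set of closure points of $h_\lambda$. It also contains $\lambda\setminus\Delta\subseteq\operatorname{dom}h_\lambda$, because it concentrates on regular cardinals and the members of $\Delta\cap\lambda$ have cofinality $\omega$.

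## 3. Three lemmas

The first lemma is a diagonal form of (F4). For $(\gamma,\beta)\in C$, let
$$I(\gamma,\beta)=\{\alpha:d(\alpha)<\gamma\}\cup\{\alpha\ge\beta:d(\alpha)=\gamma\}.$$

**Lemma 1.** *Let $\delta\le\kappa$, and let $\langle A^a:a\in[\delta]^{<\omega}\rangle\in V$ be a family of systems for $P_\delta$. Call a pair $(\gamma,\beta)\in C$ with $\beta<\delta$* bad *if $\gamma\notin A^a_\beta$ for some finite $a\subseteq I(\gamma,\beta)\cap\delta$. Then only finitely many pairs are bad.*

*Proof.* We use induction on $\delta$, for all families and all generic filters. For $\alpha\in\Delta\cap\delta$, let $E_\alpha\in V[G_\alpha]$ be the set of bad pairs of the family
$$\langle A^{a\cup\{\alpha\}}\restriction\alpha:a\in[\alpha]^{<\omega}\rangle.$$
It is finite by induction. Let $B_\alpha$ be the set of $\gamma\in K_\alpha$ such that

1. $E_\alpha\subseteq\gamma\times\gamma$, and
2. $\gamma\in A^a_\alpha$ for every finite $a\subseteq\gamma\cup\{\alpha\}$.

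By normality, $B_\alpha\in W_\alpha$. These definitions provide names for the sets $B_\alpha$, and hence a system $B\in V$.

Suppose that $a$ witnesses that $(\gamma,\beta)$ is bad.

*Case 1: $a\subseteq\beta+1$.* Every $\alpha\in a\cap\beta$ has $d(\alpha)<\gamma$. If $\gamma$ belonged to $B_\beta\subseteq K_\beta$, we would have $a\subseteq\gamma\cup\{\beta\}$, contradicting (2). So $\gamma\notin B_\beta$. By (F4), this happens for only finitely many pairs.

*Case 2: $\alpha=\max a>\beta$.* Then $d(\alpha)\le\gamma<\alpha$, so $\alpha\in\Delta$. The set $a\setminus\{\alpha\}$ witnesses that $(\gamma,\beta)\in E_\alpha$. Hence $d(\alpha)\notin B_\alpha$, by (1). By (F4) there are only finitely many such $\alpha$, and each $E_\alpha$ is finite. ∎

Call an ordinal $\nu<\kappa$ *free* if $d(\nu)\notin C_\beta$ for all $\beta\in\Delta$ with $\beta>\nu$.

**Lemma 2.** *Let $\varphi(\eta,\nu)$ be a formula of the forcing language. For all sufficiently large free $\nu<\kappa$ and all $\eta<d(\nu)$, the sentence $\varphi(\eta,\nu)$ is decided by a condition in $G$ whose stem contains only pairs $(\gamma,\beta)$ with $\gamma<d(\nu)$.*

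*Proof.* Working in $V$, use (F2) to choose for all $s,\eta,\nu$ a condition $q(s,\eta,\nu)$ with stem $s$ that decides $\varphi(\eta,\nu)$. For finite $a\subseteq\kappa$, let $A^a$ be the intersection of the systems of the finitely many $q(s,\eta,\nu)$ with $s\subseteq a\times a$ and $\eta,\nu\in a$.

By Lemma 1, this family has finitely many bad pairs. Let $\nu$ be free and so large that they all lie below $\mu=d(\nu)$. Fix $\eta<\mu$, and let $s'$ be the finite set
$$s'=\{(\gamma,\beta)\in C:\gamma<\mu<\beta\}.$$
As $t$ ranges over the stems below $\mu+1$, the conditions $q(t\cup s',\eta,\nu)\restriction(\mu+1)$ form a set in $V$ that is predense in $P_{\mu+1}$, by (F1). Choose $t$ for which this condition belongs to $G_{\mu+1}$, and write $q(t\cup s',\eta,\nu)=(s,A)$. Then $s\subseteq C$, and every $(\gamma,\beta)\in s$ has $\gamma<\mu$.

It remains to show that $(s,A)\in G$. The criterion (F3) holds at the coordinates $\beta\le\mu$. For $\beta>\mu$ we have $s_\beta=C_\beta\cap\mu$. So we need only check that $\gamma\in A_\beta$ whenever $(\gamma,\beta)\in C$ and $\gamma\ge\mu$.

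Let $a$ consist of $\eta$, $\nu$ and the ordinals occurring in $s$. The map $d$ sends $\eta$ and the ordinals occurring in $s$ below $\mu$, so they belong to $I(\gamma,\beta)$. So does $\nu$: either $d(\nu)<\gamma$, or else $d(\nu)=\gamma$, and then $\nu\ge\beta$ by freeness. Since $(\gamma,\beta)$ is not bad, $\gamma\in A^a_\beta\subseteq A_\beta$. ∎

**Lemma 3.** *If $W$ is a normal measure on $\kappa$ in $V[G]$, then $U_W=h_*W\cap V$ belongs to $V$ and is a normal measure there.*

*Proof.* Since $h$ is injective, $h_*W$ is a nonprincipal $\kappa$-complete ultrafilter. Let $j\colon V[G]\to M[H]$ be the ultrapower by $W$, and let $\nu=j(h)(\kappa)$. For $Z\in\mathcal P(\kappa)^V$ we have $Z\in U_W$ if and only if $\nu\in j(Z)$.

Fix a name $\dot U$ for $U_W$. Working in $V$, choose for each stem $s$ and each $Z\subseteq\kappa$ a condition $q(s,Z)$ with stem $s$ that decides "$\check Z\in\dot U$". Let $D_s\in V$ be the set of $Z$ for which the decision is positive. We claim that $U_W=D_s$ for some $s$.

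Suppose not. There are at most $\kappa$ stems. So by the $\kappa^+$-c.c. there is a sequence $\langle Z_\xi:\xi<\kappa\rangle\in V$ such that each $D_s$ disagrees with $U_W$ on some $Z_\xi$. Put
$$R=\{\,j(q(s,Z_\xi))\restriction\kappa\ :\ D_s\text{ and }U_W\text{ disagree on }Z_\xi\,\}.$$
Since $j$ fixes every $s$ and $\xi$, the set $R$ is definable in $M$ from $\kappa$, $\nu$ and the $j$-images of the ground model functions
$$(s,\xi)\mapsto q(s,Z_\xi),\qquad \xi\mapsto Z_\xi,\qquad s\mapsto D_s.$$
Hence $R\in M$.

The stems of $j(P)_\kappa$ are exactly the stems of $P$, and $R$ contains a condition with each of them. By (F1) in $M$, some member $j(q(s,Z_\xi))\restriction\kappa$ of $R$ belongs to $H_\kappa$. By elementarity, $q(s,Z_\xi)\restriction\delta\in G_\delta$ for all $\delta<\kappa$. So $q(s,Z_\xi)\in G$ by (F3). But then $D_s$ and $U_W$ agree on $Z_\xi$, a contradiction. Thus $U_W\in V$.

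For normality, let $f\in V$ be regressive on $\kappa$. By (F4), $f(\alpha)<d(\alpha)$ for all but finitely many $\alpha$. So $f(h(\xi))<\xi$ for $W$-almost all $\xi$. Therefore $f\circ h$ is constant on a set in $W$, and $f$ is constant on a set in $U_W$. ∎

Lemma 3 also applies with any $\lambda\in\Delta$ in place of $\kappa$. So
$$U_\lambda=(h_\lambda)_*W_\lambda\cap V$$
is a normal measure on $\lambda$ in $V$.

## 4. Proof of Theorem B

Fix $W$ and $j\colon V[G]\to M[H]$. In this section $C_\lambda$, $d$, $I$, $h_\lambda$, $W_\lambda$ and $U_\lambda$ denote the objects defined in $M[H]$ from $j(P)$ and $H$. Since $j$ fixes the finite fibres of the original map $d$,
$$d(\alpha)<\kappa\iff\alpha<\kappa.\tag{1}$$

To treat the first step of the iteration like the others, we set
$$C_{j(\kappa)}=\{\kappa\},\qquad W_{j(\kappa)}=j(W),\qquad U_{j(\kappa)}=j(U_W).$$
By (1), the formula defining $I$ gives $I(\kappa,j(\kappa))=\kappa$. By Lemma 3 and elementarity, every $U_\lambda$ is a normal measure in $M$. Let
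$$\Pi=\{(\mu,\lambda):\lambda\in j(\Delta)\cup\{j(\kappa)\},\ \mu\in C_\lambda,\ \mu\ge\kappa\}.$$

For $J\subseteq j(\kappa)$, let
$$\operatorname{Hull}(J)=\{j(F)(a):F\in V\text{ is a function on }[\kappa]^{<\omega},\ a\in[J]^{<\omega}\}.$$
This is the least elementary substructure of $M$ containing $j[V]\cup J$.

Every $x\in M$ equals $j(f)(\kappa)$ for some $f\in V[G]$, so some condition in $H$ forces $j(\dot f)(\kappa)=\check x$. By (F1), $x$ is definable in $M$ from $j(P)$, $j(\dot f)$, $\kappa$ and a stem. Hence
$$M=\operatorname{Hull}(j(\kappa)).\tag{2}$$

**Lemma 4.** *Let $(\mu,\lambda)\in\Pi$ and $X=\operatorname{Hull}(I(\mu,\lambda))$. Then $\lambda,U_\lambda\in X$ and $X\cap\lambda=\mu$. Moreover, $h_\lambda(\mu)$ is defined and belongs to every $Z\in U_\lambda\cap X$.*

*Proof.* We have $\mu\subseteq I(\mu,\lambda)$, and either $\lambda=j(\kappa)$ or $\lambda\in I(\mu,\lambda)$. So $\mu\cup\{\lambda\}\subseteq X$.

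Let $X'$ consist of the interpretations by $H_\lambda$ of the $j(P)_\lambda$-names in $X$. By the maximum principle, $X\subseteq X'\prec M[H_\lambda]$. Also $H_\lambda,W_\lambda,h_\lambda,U_\lambda\in X'$. We claim that
$$\mu\in Y\quad\text{for every }Y\in W_\lambda\cap X'.\tag{3}$$

If $\lambda=j(\kappa)$, then $\mu=\kappa$ and $X=j[V]$. So $Y=j(Y_0)$ for some $Y_0\in W$, and $\kappa\in Y$.

If $\lambda<j(\kappa)$, there is a system $A\in X$ with $A_\lambda=Y$. (Take a name for $Y$ in $X$, and alter it to denote $\lambda$ whenever its value is not in $\dot W_\lambda$.) Write $A=j(F)(a)$, where $a\subseteq I(\mu,\lambda)$ is finite and $F\in V$ is a family of systems. By Lemma 1, $F$ has finitely many bad pairs. So $j(F)$ has the same bad pairs, all below $\kappa$. Thus $(\mu,\lambda)$ is not bad for $j(F)$, and $\mu\in Y$. This proves (3).

Applying (3) to final segments of $\lambda$ gives $X'\cap\lambda=\mu$. Hence also $X\cap\lambda=\mu$.

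Let $\dot U\in X$ be a name for $U_\lambda$. Since $U_\lambda\in M$, the filter $H_\lambda$ meets the set of conditions that force $\dot U$ to equal a check name. This set belongs to $X$, so by elementarity some such condition lies in $H_\lambda\cap X'$. The ordinals in its stem lie in $X'\cap\lambda=\mu$, so its stem belongs to $X$. By (F1), $U_\lambda\in X$.

Finally, if $Z\in U_\lambda\cap X$, then $h_\lambda^{-1}[Z]\in W_\lambda\cap X'$. By (3), $h_\lambda(\mu)$ is defined and belongs to $Z$. ∎

Call the ordinals $h_\lambda(\mu)$, for $(\mu,\lambda)\in\Pi$, *generators*. Order $j(\kappa)$ by
$$\alpha\sqsubset\nu\iff d(\alpha)<d(\nu),\ \text{ or }\ d(\alpha)=d(\nu)\text{ and }\alpha>\nu.$$
This is a well-order, since the fibres of $d$ are finite.

By the definition of $h_\lambda$, the set of $\sqsubset$-predecessors of the generator $h_\lambda(\mu)$ is exactly $I(\mu,\lambda)$. By Lemma 4, the hull of this set determines the pair $(\mu,\lambda)$: the least ordinal it omits is $\mu$, and its next ordinal is $\lambda$. So distinct pairs give distinct generators.

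**Lemma 5.** *If $\nu<j(\kappa)$ is not a generator, then $\nu\in\operatorname{Hull}(\{\alpha:\alpha\sqsubset\nu\})$.*

*Proof.* We may assume $\nu\ge\kappa$. Then $\mu=d(\nu)\ge\kappa$ by (1). If $\mu\in C_\lambda$ for some $\lambda$ with $\nu<\lambda\le j(\kappa)$, then the least such $\lambda$ satisfies $\nu=h_\lambda(\mu)$, and $\nu$ is a generator. So there is no such $\lambda$. This means that $\nu$ is free and that $\mu>\kappa$.

Write $\nu=j(f)(\kappa)$ with $f\in V[G]$. Apply Lemma 2 in $V[G]$ to the formula $\varphi(x,y)$ saying "$\dot f(x)=y$", and transfer the conclusion by $j$. The threshold in Lemma 2 is below $\kappa$, so $j$ fixes it. Since $\kappa<d(\nu)$, we obtain $q\in H$ that decides, and therefore forces, $j(\dot f)(\kappa)=\nu$, and whose stem $s$ contains only pairs $(\gamma,\beta)$ with $\gamma<\mu$.

For these pairs, $d(\gamma),d(\beta)\le\gamma<\mu$. So all ordinals occurring in $s$ are $\sqsubset\nu$, and so is $\kappa$. By (F1), $\nu$ is definable in $M$ from $j(P)$, $j(\dot f)$, $\kappa$ and $s$. ∎

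List the generators in $\sqsubset$-increasing order as $\nu_i=h_{\lambda_i}(\mu_i)$, for $i<\theta$. This lists $\Pi$ by increasing $\mu$ and, for equal $\mu$, by decreasing $\lambda$. The following statement contains Theorem B.

**Theorem 6.** *There is an iterated ultrapower $\langle M_i,j_{il}:i\le l\le\theta\rangle$ with $M_0=V$, $M_\theta=M$ and $j_{0\theta}=j\restriction V$. At stage $i$ it uses a normal measure $u_i\in M_i$ on $\mu_i$, and*
$$j_{i\theta}(\mu_i)=\lambda_i,\qquad j_{i\theta}(u_i)=U_{\lambda_i}.$$

*Proof.* For $i\le\theta$, let $X_i=\operatorname{Hull}(\{\nu_l:l<i\})$. By Lemma 5 and induction along $\sqsubset$, every initial segment of $\sqsubset$ has the same hull as the set of generators it contains. So $X_i=\operatorname{Hull}(I(\mu_i,\lambda_i))$ for $i<\theta$, and $X_\theta=M$ by (2). Also $X_0=j[V]$.

Let $k_i\colon M_i\to X_i$ be the inverse of the transitive collapse, and put $j_{il}=k_l^{-1}\circ k_i$. Then $M_0=V$, $M_\theta=M$, $j_{i\theta}=k_i$ and $k_0=j\restriction V$. The chain of hulls is continuous, so the models at limit stages are direct limits.

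Fix $i<\theta$. By Lemma 4, $k_i(\mu_i)=\lambda_i$, and $u_i=k_i^{-1}(U_{\lambda_i})$ is a normal measure on $\mu_i$ in $M_i$. By the same lemma, for $Z\subseteq\mu_i$ in $M_i$,
$$Z\in u_i\iff\nu_i\in k_i(Z).$$
Hence $[g]_{u_i}\mapsto k_i(g)(\nu_i)$ is an elementary embedding of $\operatorname{Ult}(M_i,u_i)$ into $M$, whose composition with the ultrapower map is $k_i$. Its range is
$$\{g(\nu_i):g\in X_i\text{ is a function on }\lambda_i\}=X_{i+1}.$$
So $M_{i+1}=\operatorname{Ult}(M_i,u_i)$, and $j_{i,i+1}$ is the ultrapower map. ∎

In particular, the first measure used is $U_W$. For $\lambda\in j(\Delta)$ above $\kappa$, the Prikry sequence $C_\lambda$ consists exactly of the critical points $\mu_i$ with $j_{i\theta}(\mu_i)=\lambda$.

## 5. Proof of Theorem A

We return to the notation of $V[G]$. For $p\in P$ and $\xi<\kappa$, obtain $p^{-\xi}$ from $p$ by removing the ordinals $\le\xi$ from the large sets at all coordinates $\beta>\xi$. For a normal measure $U\in V$ on $\kappa$, define
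$$U^*=\bigl\{\dot Y^G\subseteq\kappa:\text{for some }p\in G,\ \{\xi:p^{-\xi}\Vdash\xi\in\dot Y\}\in U\bigr\},\qquad U^\times=d_*U^*.$$
If $q\le p$, then $q^{-\xi}\le p^{-\xi}\le p$ for all large $\xi$. So the definition does not depend on the choice of name, and $U^*$ is a proper filter extending $U$. If $\Delta\notin U$ then $U^\times=U^*$, since $d$ is the identity off $\Delta$. Thus these are the definitions of [3, 10].

Call $\xi$ a *cut point* if $d(\beta)>\xi$ for all $\beta>\xi$. A cut point $\xi$ is free and satisfies $h(d(\xi))=\xi$. If the stem of $p$ is below $\xi$, then by (F3)
$$p^{-\xi}\in G\iff p\in G\text{ and }\xi\text{ is a cut point}.\tag{4}$$
This holds for every generic filter, so the set of cut points belongs to $U^*$.

**Lemma 7.** *$U^*$ is an ultrafilter, and $U^\times$ is a normal measure on $\kappa$ in $V[G]$.*

*Proof.* We show that if $f\colon\kappa\to\kappa$ in $V[G]$ satisfies $f(\xi)<d(\xi)$ for all large $\xi$, then $f$ is constant on a set in $U^*$. This suffices. Applied to bounded functions, it shows that $U^*$ is a $\kappa$-complete ultrafilter. Then $U^\times$ is nonprincipal because $d$ is finite-to-one. Applied to $g\circ d$ for regressive $g$, it shows that $U^\times$ is normal.

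Choose $\rho<\kappa$ and $p_0\in G$ forcing that, above $\rho$, both the hypothesis on $\dot f$ and the conclusion of Lemma 2 for "$\dot f(\nu)=\eta$" hold. We give a density argument below $p_0$. Let $p\le p_0$, and let $\xi>\rho$ be such that the stem of $p$ is below $\xi$.

Consider any generic filter containing $p^{-\xi}$. In its extension, $\xi$ is a cut point. By Lemma 2, some $q$ in this filter forces $\dot f(\xi)=\eta$ for some $\eta<\xi$, and the stem of $q$ contains only pairs $(\gamma,\beta)$ with $\gamma<d(\xi)$. For such a pair, $\beta=\xi$ is impossible by the definition of $d$, and $\beta>\xi$ is impossible because $\xi$ is a cut point.

So $p$ and $q$ are compatible and both have stems below $\xi$. They have a common extension with stem below $\xi$: use any common extension below $\xi$, and intersect their systems from $\xi$ on. We can therefore choose in $V$, for all large $\xi$, a condition $q_\xi=(s^\xi,A^\xi)\le p$ and an ordinal $\eta_\xi<\xi$ such that
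$$s^\xi\text{ is below }\xi\qquad\text{and}\qquad q_\xi\Vdash\dot f(\xi)=\eta_\xi.$$
For the remaining $\xi$, let $A^\xi$ be the trivial system.

For each $\beta$ there are fewer than $\kappa$ possibilities for the name $\dot A^\xi_\beta$. By the normality of $U$, there are $Z\in U$, a stem $s$, an ordinal $\eta$ and a system $A$ such that for all $\xi\in Z$,
$$s^\xi=s,\qquad\eta_\xi=\eta,\qquad A^\xi\restriction\xi=A\restriction\xi.$$
Let $r=(s,B)$, where $\dot B_\beta$ names the set
$$A_\beta\cap A^\beta_\beta\cap\{\gamma<\beta:\gamma\in A^\xi_\beta\text{ for all }\xi<\gamma\}\in W_\beta.$$
For $\xi\in Z$ we have $r^{-\xi}\le q_\xi$. The three terms take care of the coordinates $\beta<\xi$, $\beta=\xi$ and $\beta>\xi$, respectively.

It follows that $r\restriction\xi\le p\restriction\xi$ for unboundedly many $\xi$, so $r\le p$. It also follows that $r^{-\xi}\Vdash\dot f(\xi)=\eta$ for all $\xi\in Z$. By density, $G$ contains such an $r$. ∎

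*Proof of Theorem A.* By Lemmas 3 and 7, the maps $W\mapsto U_W$ and $U\mapsto U^\times$ take normal measures to normal measures. We show that they are inverse to each other.

Let $U\in V$ be a normal measure. Since $h\circ d$ is the identity on the cut points, $h_*U^\times=U^*$. Hence $U_{U^\times}=U^*\cap V=U$.

Conversely, let $W\in V[G]$ be a normal measure and put $U=U_W$. We first check that $h_*W$ concentrates on cut points. By (F4), $d(\beta)\in K_\beta$ for all large $\beta\in\Delta$. Let $\eta\in K_\kappa\setminus\Delta$ be large, let $\xi=h(\eta)$, and let $\beta>\xi$ belong to $\Delta$. Then $d(\beta)\ge\eta$ because $\eta\in K_\kappa$, and $d(\beta)\ne\eta$ by the maximality of $\xi$. So $d(\xi)<d(\beta)$. Since $d(\beta)\in K_\beta$, this gives $\xi<d(\beta)$. Thus $h(\eta)$ is a cut point for $W$-almost all $\eta$.

Now let $Y\in U^*$. Take $p\in G$ and $Z\in U\subseteq h_*W$ such that $p^{-\xi}\Vdash\xi\in\dot Y$ for all $\xi\in Z$. By (4), $Y$ contains all large cut points in $Z$, so $Y\in h_*W$. As $U^*$ is an ultrafilter, $U^*=h_*W$. Therefore $U^\times=d_*h_*W=W$. ∎

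## 6. Definability

Theorem 6 also yields a definability criterion like the one in [10]. Here we use one more standard fact: the part of the iteration from $\lambda$ on adds no bounded subsets of $\lambda$ [11; 7, §6].

**Corollary 8.** *If $\vec U=\langle U_\beta:\beta\in\Delta\rangle$ belongs to $V$, then $j\restriction V$ is definable in $V$ from $\vec U$ and $U_W$.*

*Proof.* Extend $\vec U$ by setting $\vec U(\kappa)=U_W$. By Theorem 6, $\mu_i\in j_{0i}(\Delta\cup\{\kappa\})$ and $u_i=j_{0i}(\vec U)(\mu_i)$. It suffices to show that $\mu_i$ is the least member of $j_{0i}(\Delta\cup\{\kappa\})$ whose cofinality in $V$ is at least $\kappa$, since the iteration can then be defined by recursion in $V$.

A smaller member is fixed by $j_{i\theta}$. So it lies in $j(\Delta)$ and has cofinality $\omega$ in $V[G]$. Its cofinality in $V$ is below $\kappa$, because $\kappa$ stays regular and $P$ is $\kappa^+$-c.c.

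On the other hand, $\mu_i$ is regular in $M[H_{\lambda_i}]$ by (3), and hence in $M[H]$. Since $\mu_i\ge\kappa$ and $M[H]$ is closed under $\kappa$-sequences in $V[G]$, the cofinality of $\mu_i$ is at least $\kappa$ in $V[G]$, and so also in $V$. ∎
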